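\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\St}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold for the triviality of intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $k$-subsets of $[n]$ is \emph{intersecting} if no two of its members are disjoint, and \emph{trivial} if all its members share an element. Balogh--Garcia--Li--Wagner proved that almost all intersecting families are trivial when $n\ge 2k+100\ln k$, and Yang and Li extended this to $n\ge 2k+2$. Strengthening these results, we find, for all $k\ge2$ and $n\ge 2k+1$, the sharp threshold in $m$ above which almost all intersecting families with exactly $m$ members are trivial. We also prove a Poisson law in the critical window when $k\ge\sqrt n\ln^2n$, and we count the non-trivial intersecting families asymptotically for all $n\ge 2k+2$. The main tool is a graph container theorem that applies to very sparse independent sets.
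\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Intersecting family, Sharp threshold, Kneser graph, Graph container method}

\section{Introduction}

A theorem on the typical structure of a combinatorial class usually describes only its dense members, because these dominate the count. One learns much more by fixing the size and asking when the structure appears. For example, Erd\H os--Kleitman--Rothschild~\cite{EKRo} showed that a typical triangle-free graph is bipartite, and Osthus--Pr\"omel--Taraz~\cite{OPT} later found the numbers of edges for which this remains true. Balogh--Morris--Samotij--Warnke~\cite{BMSW} did the same for larger cliques.

Here we solve this problem for intersecting families. Throughout, $2\le k<n/2$ and
\[
M:=\binom{n-1}{k-1},\qquad d:=\binom{n-k-1}{k-1}.
\]
The \emph{star} $\St_i$ consists of the $M$ sets in $\binom{[n]}k$ that contain $i$. Every other $k$-set is disjoint from exactly $d$ of them. A family is \emph{trivial} if it lies in a star. By the Erd\H os--Ko--Rado theorem~\cite{EKR}, the stars are the only largest intersecting families.

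The study of typical intersecting families began with Balogh--Das--Delcourt--Liu--Sharifzadeh~\cite{BDDLS}. Frankl--Kupavskii~\cite{FK} and Balogh--Das--Liu--Sharifzadeh--Tran~\cite{BDLST} proved that almost all of them are trivial for $n\ge 2k+C\sqrt{k\ln k}$. Balogh--Garcia--Li--Wagner~\cite{BGLW} reached $n\ge 2k+100\ln k$ and conjectured that $n\ge 2k+2$ suffices. This was recently confirmed by Yang for $n\ge 2k+3$ and by Li for $n=2k+2$.

\begin{thm}[Yang~\cite{Yang}, Li~\cite{Li}]\label{thm:YL}
For $n\ge 2k+2$ and $k\to\infty$, almost all intersecting families in $\binom{[n]}k$ are trivial.
\end{thm}

This theorem concerns families with about $M/2$ members. Our main result treats each size separately and includes $n=2k+1$. Put
\[
L:=\ln\frac{\binom nk}{d},\qquad \kappa:=-\ln\Big(1-\frac dM\Big),
\]
\[
m_0:=\frac{\ln n}{\ln(n/k)},\qquad
m_1:=\begin{cases}3M/4&\text{if }n=2k+1,\\ \max\{\ln n,L\}/\kappa&\text{if }n\ge 2k+2.\end{cases}
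\]

\begin{thm}\label{thm:main}
Fix $\eps>0$. Let $n\to\infty$, $2\le k<n/2$ and $1\le m\le M$. Among the intersecting families in $\binom{[n]}k$ with exactly $m$ members,
\begin{itemize}
\item[(i)] almost all are trivial if $m\ge(1+\eps)m_1$;
\item[(ii)] almost all are non-trivial if $\max\{3,(1+\eps)m_0\}\le m\le(1-\eps)m_1$;
\item[(iii)] almost all are trivial if $m\le\max\{2,(1-\eps)m_0\}$.
\end{itemize}
\end{thm}

The substance is in part (i). It contains Theorem~\ref{thm:YL}: in that range $m_1=O(M/n)$, so only $2^{o(M)}$ families have fewer than $2m_1$ members. For $n=2k+r$ with $r\ge2$ fixed, the threshold is
\[
m_1=(1+o(1))\,\frac{r!\ln4}{k^{r-1}}\,M.
\]
The two terms in the definition of $m_1$ come from two obstructions. Below $L/\kappa$, the trivial families are outnumbered by those with one member outside a star. Below $(\ln n)/\kappa$, they are outnumbered by families whose pairs intersect by chance. The two terms cross at $k\sim\sqrt{(n\ln n)/2}$.

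Slightly above this value of $k$ we can also describe the critical window. The \emph{diversity} of $\F$ is $\min_i|\F\setminus\St_i|$.

\begin{thm}\label{thm:poisson}
Let $\sqrt n\ln^2n\le k<n/2$ and $m=(1+o(1))m_1$, and suppose that
\[
\binom{n-1}k\frac mM\Big(1-\frac mM\Big)^{d-1}\to\mu_0\in(0,\infty).
\]
Then there are $(e^{\mu_0}+o(1))\,n\binom Mm$ intersecting families of size $m$. The diversity of a uniformly random one converges in distribution to a Poisson variable with mean $\mu_0$.
\end{thm}

Our estimates also improve what is known when the size is not fixed. Frankl--Kupavskii~\cite{FK} proved the following formula for $n\ge 2k+2+2\sqrt{k\log k}$. Below that range, the papers \cite{BGLW,Li,Yang} give upper bounds.

\begin{thm}\label{thm:count}
For $n\ge 2k+2$ and $k\to\infty$, the number of non-trivial intersecting families in $\binom{[n]}k$ is $(1+o(1))\,n\binom{n-1}k2^{M-d}$.
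\end{thm}

Finally, we describe the families on $2k+1$ points at every fixed fugacity. The case $\lambda=1$, $t=2$ was conjectured in~\cite{BGLW} and proved by Li~\cite{Li}, who also obtained an asymptotic count in that case.

\begin{thm}\label{thm:odd}
Fix $\lambda>0$ and an integer $t\ge0$ with $(1+\lambda)^{t+1}>4$. Choose an intersecting family $\F\subseteq\binom{[2k+1]}k$ with probability proportional to $\lambda^{|\F|}$. Join two sets if they share $k-1$ elements. Then, with probability $1-o(1)$, there is an $i$ such that all components of $\F\setminus\St_i$ have size at most $t$.
\end{thm}

Section~\ref{sec:prelim} sets up the problem, states our container theorem and outlines the argument. Sections~\ref{sec:far} and~\ref{sec:near} count the families that are far from every star and near some star. Section~\ref{sec:small} treats families too small for containers and proves Theorem~\ref{thm:main}(i). Section~\ref{sec:lower} gives the lower bounds and finishes the proofs of the results above. The container theorem is proved in Section~\ref{sec:cont}.

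\subsection{Notation}
Asymptotic notation refers to $n\to\infty$, and we pass to subsequences freely. Implicit constants may depend on parameters that are declared fixed. We write
\[
V:=\binom{[n]}k,\quad D:=\binom{n-k}k,\quad p:=\frac kn,\quad \delta:=\frac{n-2k}n,\quad \theta:=\frac dD=\frac k{n-k}\le1-\delta .
\]
For $U\subseteq V$, let $e(U)$ be the number of disjoint pairs in $U$, and let $\dist(U):=\min_i|U\triangle\St_i|$.

\section{Preliminary}\label{sec:prelim}
We have $d/M=\prod_{i=1}^{k-1}(1-\frac k{n-i})$ and $|V|/D\ge(1-p)^{-k}$. We will use the elementary bounds
\begin{equation}\label{eq:basic}
d\ge\frac n3,\qquad 1-\frac{k^2}n\le\frac dM\le e^{-k^2/(2n)},\qquad \frac{k^2}n\le L\le n.
\end{equation}
Two stars share at most $pM$ sets, so
\begin{equation}\label{eq:triv}
(1-np^m)\,n\binom Mm\le\#\{\text{trivial families of size }m\}\le n\binom Mm .
\end{equation}

\subsection{Relation to weighted independent sets}
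Intersecting families are the independent sets of the Kneser graph $G$ on $V$, in which disjoint sets are adjacent. Let $Y:=\St_n$ and $X:=V\setminus Y$. As in~\cite{BGLW}, we use the bipartite graph $H$ formed by the edges of $G$ between $X$ and $Y$. Its degrees are $d$ on $X$ and $D$ on $Y$. Unless $G$ is mentioned, neighbors, neighborhoods $N(\cdot)$ and distances refer to $H$. Independence always refers to $G$. A set is \emph{$j$-linked} if joining its pairs at distance at most $j$ gives a connected graph. For $F\subseteq Y$ let
\[
[F]_\psi:=\{x\in X:|N(x)\cap F|\ge\psi d\}.
\]

We call the range $\delta\le n^{-1/10}$ \emph{narrow}, and the remaining range \emph{wide}. Two distinct vertices have at most $\binom{n-k-1}k=D-d$ common neighbors. In the narrow range,
\begin{equation}\label{eq:narrow}
D-d\le3\delta d,\qquad \ln D\le\delta n\ln n,\qquad M/d=e^{\Omega(n)}.
\end{equation}

Given $\lambda>0$, the \emph{weight} of a set $I$ is $\lambda^{|I|}$, and the weight of a collection of sets is the sum of their weights. Put
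\[
q:=\frac\lambda{1+\lambda},\qquad h:=\ln(1+\lambda),\qquad c:=hd,\qquad \mu:=\lambda|X|e^{-c}.
\]
We call $\lambda=\lambda(n)$ \emph{admissible} if $c\ge\ln^3n$ and $c=\Omega(L)$. By~\eqref{eq:basic}, this implies $c=\Omega(n)$ whenever $\delta\le1/3$. Since $\lambda d\le ce^{c/d}$, an admissible $\lambda$ in the wide range satisfies
\begin{equation}\label{eq:wide}
\delta^{-1}\ln^2n+\ln n\cdot\ln(\lambda dn)=o(\delta^2c).
\end{equation}
For $K\ge1$, the subsets of $V$ of size at most $s$ have weight at most $K^s(1+\lambda/K)^{|V|}$. Taking $K=\lambda dn/\beta$, we get for admissible $\lambda$ and $0<\beta\le1$ that
\begin{equation}\label{eq:finger}
\sum_{T\subseteq V,\ |T|\le s}\lambda^{|T|}\le(\lambda dn/\beta)^s\,e^{\beta M/d}.
\end{equation}

\subsection{Tools}
In a graph of maximum degree $\Delta$, a vertex lies in at most $(e\Delta)^s$ connected sets of size $s$; see~\cite{GK}. Hence, for $s\ge1$,
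\begin{equation}\label{eq:linked}
\text{each vertex lies in at most $e^{O(s\ln D)}$ $8$-linked sets of size at most $s$.}
\end{equation}
The graph $G$ is $D$-regular with least eigenvalue $-d$~\cite{Lov}. As $(D+d)/|V|=d/M$, every $U\subseteq V$ satisfies
\begin{equation}\label{eq:hoffman}
2e(U)\ge\frac dM|U|(|U|-M).
\end{equation}
We need the case $\ell=1$ of the removal lemma~\cite[Theorem 1.2]{DT}.

\begin{lemma}[Das--Tran~\cite{DT}]\label{lem:DT}
There is an absolute constant $C>1$ with the following property. If $|U|=(1-\alpha)M$, $e(U)\le\beta Md$ and $\max\{2|\alpha|,|\beta|\}\le\delta/(20C)^2$, then $\dist(U)\le C(\alpha+2\beta)M/\delta$.
\end{lemma}

\begin{cor}\label{cor:stab}
There is an absolute constant $b\in(0,1)$ such that every $U\subseteq V$ satisfies
\[
|U|-4e(U)/d\le M-b\delta\min\{\dist(U),M\}.
\]
\end{cor}
\begin{proof}
Write $|U|=(1-\alpha)M$ and $e(U)=\beta Md$. The left side is $M-(\alpha+4\beta)M$. By~\eqref{eq:hoffman} we have $2\beta\ge-\alpha$, so $\alpha+4\beta\ge\max\{|\alpha|,2\beta\}$. If Lemma~\ref{lem:DT} applies, then $(\alpha+4\beta)M\ge\delta\dist(U)/C$. Otherwise $\alpha+4\beta\ge\delta/(800C^2)$.
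\end{proof}

The next lemma lets us profit from the edges that remain inside a container.

\begin{lemma}\label{lem:edges}
If $c\ge96$ and $G[U]$ has maximum degree at most $d/48$, then the independent subsets of $U$ have weight at most $(1+\lambda)^{|U|-4e(U)/d}$.
\end{lemma}
\begin{proof}
Let $\Delta:=d/48$. The weight is $(1+\lambda)^{|U|}$ times the probability that a $q$-random subset of $U$ is independent. If $\lambda\le1$, then $q\ge h/2$ and $q\Delta\ge1$. Janson's inequality~\cite[Theorem 2.14]{JLR} bounds the probability by
\[
\exp\Big(-\frac{q^2e(U)}{2(1+2q\Delta)}\Big)\le\exp\Big(-\frac{q\,e(U)}{6\Delta}\Big)\le e^{-4he(U)/d}.
\]
If $\lambda\ge1$, take a matching of at least $e(U)/(2\Delta)=24e(U)/d$ edges in $G[U]$. These edges are avoided independently, each with probability $(1+2\lambda)/(1+\lambda)^2\le(1+\lambda)^{-1/6}$.
\end{proof}

\begin{lemma}[Isoperimetry]\label{lem:iso}
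Let $F\subseteq Y$, $\xi:=n^{-2}$ and $\beta_0:=n^{-8-7(\ln n)/\delta}$.
\begin{itemize}
\item[(i)] If $|F|\le M/10$ and $0<\eta\le\delta/10$, then $|[F]_{1-\eta}|\le(1-\eta)|F|$.
\item[(ii)] If $|F|\le\beta_0M$, then $|[F]_\xi|\le\xi|F|$.
\item[(iii)] In the narrow range, $|[F]_{1/2}|=o(|F|)$ uniformly over $|F|\le n^2d$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\sigma_i:=\binom{n-k-i}{k-i}$ for $i\le k$ and $\sigma_{k+1}:=0$. Then $\sigma_0=D$, $\sigma_1=d$ and $\sigma_{i+1}\le\theta\sigma_i$. Let $B$ be the $X\times Y$ adjacency matrix of $H$, and identify $Y$ with $\binom{[n-1]}{k-1}$. Let $E_0,\dots,E_{k-1}$ be the eigenspaces of the Johnson scheme on $Y$; see~\cite{GM}. The space $E_i$ has dimension $\binom{n-1}i-\binom{n-1}{i-1}$. It is spanned by the functions $y\mapsto\prod_{l\le i}(1_{a_l\in y}-1_{b_l\in y})$, where the $2i$ elements $a_l,b_l$ are distinct. The matrices $B$ and $B^T$ multiply such an expression by $(-1)^i\sigma_{i+1}$ and $(-1)^i\sigma_i$, respectively. So $B^TB$ acts on $E_i$ as $\sigma_i\sigma_{i+1}$.

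(i) Let $\alpha:=|F|/M\le1/10$. Then $\|B1_F-\alpha d\|_2^2\le\theta d^2(1-\alpha)|F|$. For $\theta\le1/2$ this gives $|[F]_{1-\eta}|\le\theta|F|/0.8^2\le0.9|F|$. For $\theta>1/2$ it gives
\[
\frac{\|B1_F\|_2^2}{d^2|F|}\le\frac\alpha\theta+\theta(1-\alpha)=1-(1-\theta)\Big(1-\alpha-\frac\alpha\theta\Big)\le1-0.7\delta\le(1-\eta)^3,
\]
and we finish with $|[F]_\psi|\le\|B1_F\|_2^2/(\psi d)^2$.

(ii) By symmetry, the projection onto $E_0\oplus\dots\oplus E_{j-1}$ has constant diagonal $\binom{n-1}{j-1}/M$, and this bounds all its entries. So for $1\le j\le k$,
\begin{equation}\label{eq:level}
\|B1_F\|_2^2\le dD\binom{n-1}{j-1}\frac{|F|^2}M+\sigma_j\sigma_{j+1}|F|.
\end{equation}
For $j=\min\{k,\lceil7(\ln n)/\delta\rceil\}$, each term is at most $n^{-7}d^2|F|$. Their sum is at most $\xi^3d^2|F|$.

(iii) Fix a small $\zeta>0$ and take $j=\lceil(1-\zeta)k\rceil$ in~\eqref{eq:level}. We have $\binom{n-1}{j-1}/M=e^{-\Omega(n)}$, $|F|=e^{o(n)}$ and $\sigma_j\le d(k-j+1)/k$. Thus $\|B1_F\|_2^2\le(\zeta^2+o(1))d^2|F|$, and $\zeta$ was arbitrary.
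\end{proof}

\subsection{The graph container theorem}
Fix $\gamma\in(0,1/20]$. Put $\eta:=(\ln n)^{-2}$ in the narrow range and $\eta:=b\gamma\delta/5$ in the wide range.

Given $A\subseteq X$, start with $T=\emptyset$ and scan $A$ in a fixed order. Add a vertex to $T$ if it has more than $\eta d$ neighbors outside the current $N(T)$. Call the result $T(A)$, and let $F(A):=N(T(A))$. Then
\begin{equation}\label{eq:greedy}
|T(A)|\le\frac{|F(A)|}{\eta d}\qquad\text{and}\qquad A\subseteq[F(A)]_{1-\eta}.
\end{equation}
Each vertex of $A$ is within distance $2$ of $T(A)$. So if $A$ is $2$-linked, then $T(A)$ is $6$-linked.

\begin{thm}[Graph container theorem]\label{thm:cont}
In the narrow range, let $g$ and $\I$ be as in one of the following cases.
\begin{itemize}
\item \emph{Global case:} $g=M$, and $\I$ consists of all independent sets.
\item \emph{Local case:} $g\ge n^2d$, and $\I$ consists of the independent sets $I$ for which $I\cap X$ is $2$-linked and $|F(I\cap X)|=g$.
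\end{itemize}
Then there are $\CC_1,\CC_2\subseteq2^V$ such that each $I\in\I$ lies in a member of $\CC_1\cup\CC_2$, and:
\begin{itemize}
\item[(i)] $|\CC_1|\le|V|\exp\big(O\big(\frac{g\ln D}{\eta d}\big)\big)$, and every $C\in\CC_1$ has $|C|\le M-\eta g$;
\item[(ii)] $|\CC_2|\le|V|\exp\big(O\big(\frac{\eta g\ln D}d\big)\big)$, and for every $U\in\CC_2$ the graph $G[U]$ has maximum degree at most $d/48$. In the local case, also $g/2\le|U\triangle Y|\le4g$.
\end{itemize}
\end{thm}

If $\lambda$ is admissible, then $hg=\Omega(ng/d)$. Using~\eqref{eq:narrow}, $\delta\ge1/n$ and $g\ge n^2d$, we obtain
\begin{equation}\label{eq:cheap}
|\CC_1|\le(1+\lambda)^{o(\eta g)}\qquad\text{and}\qquad|\CC_2|\le(1+\lambda)^{o(\delta g)}.
\end{equation}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
To count families of size $m$ we take $\lambda=m/(M-m)$. When this is admissible, we follow~\cite{BGLW} and treat separately the families far from every star and those near a star. For the far families we combine containers with Lemma~\ref{lem:DT}, as Yang~\cite{Yang} did. Li~\cite{Li} introduced the idea of building certificates in $H$ and, when the expansion is weak, turning them into containers of small maximum degree in $G$. Theorem~\ref{thm:cont} has the same shape, and its sampling and cleaning steps go back to Sapozhenko~\cite{Sap}.

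The new difficulty is that $\lambda$ is small. For $n=2k+r$ with $r\ge2$ fixed, the threshold is at $\lambda=\Theta(d^{-1+1/r})$. Even the refinement of Sapozhenko's lemma in~\cite{JMP} needs $\lambda$ above $d^{-1/2}$; see~\cite{HP} for other recent work on small fugacities. We therefore never reconstruct a neighborhood from its container. Either a crude container is already small, or it has a small edge boundary and can be replaced by a much cheaper one. The cheaper container may be larger than a star, but Lemma~\ref{lem:edges} and Corollary~\ref{cor:stab} show that its edges outweigh the excess.

If $m$ is above the threshold and $\lambda$ is not admissible, then $k\le n^{1/2+o(1)}$. In that case we expose $m$ random sets one at a time and use Harris's inequality~\cite{Har}.

\section{Intersecting families far from every star}\label{sec:far}
An independent set $I$ is \emph{near} $\St_i$ if at most $2\gamma M$ members of $\St_i$ have a $G$-neighbor in $I$. It is \emph{far} if it is near no star.

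\begin{lemma}\label{lem:far}
If $\lambda$ is admissible, then the far independent sets have weight at most $(1+\lambda)^{M-\Omega(\delta M)}$.
\end{lemma}
\begin{proof}
Suppose that $|U\triangle\St_i|\le\gamma M$. For any $T$, the far sets $I$ with $T\subseteq I\subseteq U$ have weight at most
\begin{equation}\label{eq:closebox}
\lambda^{|T|}(1+\lambda)^{M-\gamma M}.
\end{equation}
Indeed, $I\setminus\St_i$ is chosen from at most $\gamma M$ sets, and it leaves at most $M-2\gamma M$ members of $\St_i$ available.

\medskip\noindent\textbf{Narrow range.} Apply the global case of Theorem~\ref{thm:cont}. By~\eqref{eq:cheap}, the subsets of members of $\CC_1$ have weight at most $(1+\lambda)^{M-\eta M/2}$, and $\eta\ge\delta$. The far sets inside a given $U\in\CC_2$ have weight at most $(1+\lambda)^{M-b\gamma\delta M}$. This follows from~\eqref{eq:closebox} if $\dist(U)\le\gamma M$, and from Lemma~\ref{lem:edges} and Corollary~\ref{cor:stab} otherwise. Summing over $U$ with~\eqref{eq:cheap} gives the bound.

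\medskip\noindent\textbf{Wide range.} We run a version of the Kleitman--Winston algorithm~\cite{KW}, with all neighbors taken in $G$. Given $I$, start with $W=V$ and $T=\emptyset$. Choose $v\in I$ with the largest number $u$ of neighbors in $W$, breaking ties by a fixed order. Stop if $u\le\eta d$. Otherwise add $v$ to $T$, delete from $W$ the neighbors of $v$ together with all vertices having more than $u$ neighbors in $W$, and repeat. Throughout, $I\subseteq W$.

If a step turns $W$ into $W'$, then $|W'|\le|W|-u$. Also $G[W']$ has maximum degree at most $u$, so $u\ge(d/M)(|W'|-M)$ by~\eqref{eq:hoffman}. Therefore
\[
(1+d/M)(|W'|-M)\le|W|-M.
\]
Thus $|W|\le2M$ after $O((M/d)\ln n)$ steps, and at most $2M/(\eta d)$ steps follow. So $|T|=O(M\ln n/(\delta d))$. By~\eqref{eq:wide}, and~\eqref{eq:finger} with $\beta=1$, the possible sets $T$ have weight at most $(1+\lambda)^{o(\delta M)}$.

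Let $U$ consist of the vertices of the final $W$ with at most $\eta d$ neighbors in $W$. Then $I\subseteq U$. The set $T$ determines $U$, because the algorithm makes the same choices when it is run on $T$. By~\eqref{eq:hoffman} we have $|U|\le2M$, so $e(U)\le\eta dM$. If $\dist(U)>\gamma M$, then Corollary~\ref{cor:stab} gives $|U|\le M-5\eta M+4\eta M$. Otherwise~\eqref{eq:closebox} applies. In both cases the far sets producing $T$ have weight at most $\lambda^{|T|}(1+\lambda)^{M-\eta M}$. Now sum over $T$.
\end{proof}

\section{Intersecting families near a star}\label{sec:near}
Let $\A$ be the collection of non-empty independent sets $A\subseteq X$ with $|N(A)|\le M/10$, and put
\[
w(A):=\lambda^{|A|}(1+\lambda)^{-|N(A)|},\qquad \Xi:=\sum_{A\in\A}w(A).
\]
The independent sets $I$ with $I\cap X=A$ have weight exactly $(1+\lambda)^Mw(A)$.

\begin{thm}\label{thm:near}
Let $\lambda$ be admissible.
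\begin{itemize}
\item[(i)] In the wide range, $\Xi\le\exp(\mu e^{2c/n^2})-1+o(1)$.
\item[(ii)] In the narrow range, $\Xi\le\exp((1+o(1))\mu)-1$. Moreover, for each fixed integer $t\ge0$, the sum of $w(A)$ over the $2$-linked $A\in\A$ with $|A|>t$ is at most $\mu e^{-(t-o(1))c}$.
\end{itemize}
\end{thm}

We first record the consequence for families of a given size.

\begin{cor}\label{cor:size}
Suppose that $\lambda=m/(M-m)$ is admissible. Then there are at most $(K\Xi+o(1))\,n\binom Mm$ non-trivial intersecting families of size $m$, where $K=O(1)$. If $m(M-m)/M\to\infty$, then we may take $K=(1-2\gamma)^{-1/2}+o(1)$.
\end{cor}
\begin{proof}
Here $q=m/M$. Put $\sigma^2:=Mq(1-q)\le hM$. Stirling's formula gives
\[
\binom Mm\lambda^m(1+\lambda)^{-M}=\Pr(\mathrm{Bin}(M,q)=m)=\Theta(1/\sigma).
\]
By Lemma~\ref{lem:far}, there are at most $O(\sigma)e^{-\Omega(\delta hM)}\binom Mm$ far families of size $m$. This is $o(\binom Mm)$, since $hM\ge c\to\infty$, and $hM\ge e^{\Omega(n)}$ if $\delta\le1/3$.

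Every other non-trivial family is near a star, say $Y$. Its part $A$ in $X$ belongs to $\A$ and has $g:=|N(A)|\le2\gamma M$. The number of families of size $m$ with a given part $A$ is
\[
\binom{M-g}{m-|A|}=\binom Mm\,w(A)\,\frac{\Pr(\mathrm{Bin}(M-g,q)=m-|A|)}{\Pr(\mathrm{Bin}(M,q)=m)}.
\]
The numerator is $O(1/\sigma)$. If $\sigma\to\infty$, the local limit theorem bounds the fraction by $(1-2\gamma)^{-1/2}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
(i) Take $\xi$ and $\beta_0$ from Lemma~\ref{lem:iso}. Given $A\in\A$, build $T_1\subseteq A$ greedily, adding a vertex whenever it has at least $(1-\xi)d$ neighbors outside the current $N(T_1)$. Then $T_1\ne\emptyset$ and $A\subseteq[N(T_1)]_\xi$.

Suppose that $|N(T_1)|\le\beta_0M$, and let $s:=|T_1|$. Lemma~\ref{lem:iso}(ii) confines $A$ to a set of size at most $\xi ds$, while $|N(A)|\ge(1-\xi)ds$. So these sets $A$ contribute at most
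\[
\sum_{s\ge1}\frac{(\lambda|X|)^s}{s!}e^{-(1-2\xi)cs}=\exp(\mu e^{2\xi c})-1.
\]

Otherwise, extend $T_1$ to $T\subseteq A$ by adding vertices with more than $\eta d$ new neighbors for as long as possible. Let $g:=|N(T)|$ and $u:=\lfloor g/d\rfloor\ge1$. Then $|T|\le2u/\eta$ and $\beta_0M/d\le2u$. By~\eqref{eq:wide}, and~\eqref{eq:finger} with $\beta=\beta_0$, the sets $T$ with a given $u$ have weight at most $e^{o(\delta cu)}$. Since $A\subseteq[N(T)]_{1-\eta}$, Lemma~\ref{lem:iso}(i) shows that the sets $A$ producing $T$ contribute at most $\lambda^{|T|}(1+\lambda)^{-\eta g}$. The total is at most $\sum_{u\ge1}e^{-\eta cu/2}=o(1)$.

\medskip
(ii) We begin with the second assertion. Let $A\in\A$ be $2$-linked with $|A|>t$, and put $g:=|F(A)|$. Codegrees are at most $3\delta d=o(d)$. So~\eqref{eq:greedy} forces $|T(A)|>t$, and hence $g\ge(t+1-o(1))d$.

\medskip\noindent\textbf{Small case: $g\le n^2d$.} By~\eqref{eq:narrow}, \eqref{eq:linked} and~\eqref{eq:greedy}, there are at most $|X|e^{o(hg)}$ choices for $T(A)$. Given this choice, $A$ contains a prescribed vertex, and by Lemma~\ref{lem:iso}(iii) it lies in a prescribed set of size $o(g)$. So a given $g$ contributes at most $\lambda|X|e^{-(1-o(1))hg}$. Summing the geometric series costs a factor $O(1+1/h)=e^{o(c)}$, and gives $\mu e^{-(t-o(1))c}$.

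\medskip\noindent\textbf{Large case: $n^2d<g\le M/10$.} Apply the local case of Theorem~\ref{thm:cont}. Distinct stars differ in at least $M$ sets, so every $U\in\CC_2$ has $\dist(U)\ge\min\{g/2,M-4g\}=g/2$. By~\eqref{eq:cheap}, Lemma~\ref{lem:edges} and Corollary~\ref{cor:stab}, a given $g$ contributes at most
\[
|\CC_1|(1+\lambda)^{-\eta g}+|\CC_2|(1+\lambda)^{-b\delta g/2}\le e^{-\Omega(\delta hg)}\le e^{-\Omega(cn)}.
\]
There are at most $2^n$ values of $g$, and $\mu\ge e^{-c}$. So this case is negligible, and the second assertion follows.

\medskip
Singletons contribute at most $\mu$. Taking $t=1$, we see that all $2$-linked members of $\A$ contribute at most $(1+o(1))\mu$. The maximal $2$-linked subsets of any $A\in\A$ lie in $\A$ and have disjoint neighborhoods, so $w$ is multiplicative over them. Hence $1+\Xi\le\exp((1+o(1))\mu)$.
\end{proof}

\section{Intersecting families with few members}\label{sec:small}

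\begin{prop}\label{prop:small}
Fix $0<\eps\le1/10$. Suppose that $n\ge2k+2$, $m\ge\max\{3,(1+\eps)m_1\}$ and $md/M\le\ln^3n$. Then there are $o(n\binom Mm)$ non-trivial intersecting families of size $m$.
\end{prop}

This is the last ingredient of the upper bound, as we now show.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We may assume that $\eps\le1/10$ and $3\le m<M$. We have $np^m=o(1)$: this is clear for $k\le n^{0.6}$, and otherwise $m_1\ge n$ by~\eqref{eq:basic}. By~\eqref{eq:triv}, it suffices to show that there are $o(n\binom Mm)$ non-trivial families.

Let $\lambda=m/(M-m)$, so that $c\ge md/M$. If $c<\ln^3n$, then $n\ge 2k+2$ and Proposition~\ref{prop:small} applies. Suppose that $c\ge\ln^3n$. We check that $c\ge(1+\eps')L$ for a constant $\eps'>0$. If $n=2k+1$, this follows from $d=k$ and $L\le k\ln4$. If $n\ge2k+2$ and $d=o(M)$, it follows from $\kappa\sim d/M$. If $d=\Omega(M)$, it follows from $L=O(\ln n)$. So $\lambda$ is admissible, and
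\[
\mu e^{2c/n^2}\le c\exp(L+c/d+2c/n^2-c)=o(1).
\]
Theorem~\ref{thm:near} gives $\Xi=o(1)$, and Corollary~\ref{cor:size} finishes the proof.
\end{proof}

We will use the following estimate here and in the next section. If $k\ge n^{1/3}$ and $k^2/n\le2\ln^4n$, then
\begin{equation}\label{eq:u}
u=(1+O(n^{-1/10}))\,k^2/n\quad\Longrightarrow\quad1-e^{-u}=e^{-(1+o(1))\kappa}.
\end{equation}
Indeed, let $f(u):=-\ln(1-e^{-u})$. Then $\kappa=f(u_0)$ with $u_0=\ln(M/d)=(1+O(1/k+k/n))k^2/n$, and $|uf'(u)/f(u)|\le1+u$.

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Since $1-d/M\ge1/n$, we have $\kappa\le2(d/M)\ln n$. The hypotheses and~\eqref{eq:basic} give
\[
k^2/n\le L\le m\kappa\le2\ln^4n\qquad\text{and}\qquad m\le\exp(3\ln^4n).
\]
Let $x_1,\dots,x_m$ be independent uniform $k$-sets. Let $\rho$ be the probability that they pairwise intersect and have no common element. In both cases below $m^2=o(M)$, so $\binom Mm\sim p^m|V|^m/m!$. It therefore suffices to prove that $\rho=o(np^m)$. Put $\ell:=\ln(1/p)$. The \emph{trace} of $v\in[n]$ is $Q_v:=\{i:v\in x_i\}$.

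\medskip\noindent\textbf{Case 1: $k\le n^{1/2-\Omega(1)}$.} Put $\kappa_0:=\ln(n/k^2)=2\ell-\ln n$. By~\eqref{eq:basic}, $\kappa=\kappa_0+O(1)=\Omega(\ln n)$. So $m=O(\ln^3n)$ and $m\kappa_0-\ln n=\Omega(m\ln n)$.

On our event, the traces of size between $2$ and $m-1$ cover all pairs in $[m]$. A given collection $\mathcal Q$ of distinct sets occurs among the traces with probability at most $\prod_{Q\in\mathcal Q}np^{|Q|}$. For $2\le s<m$ put
\[
\phi(s):=s\ell-\ln n-\frac{\binom s2}{\binom m2}(m\ell-\ln n)
=\frac{m-s}{2m(m-1)}\Big(s(m\kappa_0-\ln n)+(s-2)(m-1)\ln n\Big).
\]
Then $\phi(s)=\Omega(\min\{s,m-s\}\ln n)$. If $\mathcal Q$ covers all pairs, then $\sum_Q\binom{|Q|}2\ge\binom m2$. As $m\ell>\ln n$, this gives $\prod_Qnp^{|Q|}\le np^m\prod_Qe^{-\phi(|Q|)}$. Summing over non-empty $\mathcal Q$,
\[
\frac{\rho}{np^m}\le\exp\Big(\sum_{s=2}^{m-1}\binom mse^{-\phi(s)}\Big)-1=o(1).
\]

\medskip\noindent\textbf{Case 2: $k=n^{1/2+o(1)}$.} We single out the elements of high degree, as is done in work on the Erd\H os--Ko--Rado property of random hypergraphs~\cite{BBM,HK}. Here $\kappa=o(\ln n)$, so $\Delta:=(\ln n)/(100\kappa)\to\infty$, and $m/\Delta=O(\ln^3n)$. Call $v$ \emph{heavy} if $|Q_v|\ge\Delta$. There are at most $km/\Delta=n^{1/2+o(1)}$ heavy elements. Put $\omega:=n^{1/10}$ and $p_+:=(1+1/\omega)p$.

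\begin{claim}\label{cl:one}
Let $z_1,\dots,z_j$, where $j\le m$, be sets of size at most $k$. Suppose that any two share at most $\omega$ elements, and that no element lies in more than $\Delta$ of them. Then a $p_+$-random set $y$ meets all of them with probability at most $e^{-\kappa'j}$, where $\kappa'=(1-o(1))\kappa\le\kappa$ does not depend on the sets.
\end{claim}
\begin{proof}
By adding new elements, we may assume that all the sets have size $k$. Let $E$ be the event that $y$ meets $z_1,\dots,z_{j-1}$, and write $z:=z_j$. For $v\in z$, let $r_v$ be the number of $i<j$ with $v\in z_i$. By~\eqref{eq:u}, $y$ meets any given $z_i\setminus z$ with probability at least $e^{-2\kappa}$. So Harris's inequality gives, for each $S\subseteq z$,
\[
\Pr(E\mid y\cap z=\emptyset)\ge\Pr(E\mid y\cap z=S)\prod_{v\in S}e^{-2\kappa r_v}.
\]
Averaging over $S$ yields $\Pr(E)\le\Pr(E\mid y\cap z=\emptyset)\prod_{v\in z}(1+p_+(e^{2\kappa r_v}-1))$. Moreover,
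\[
p_+\sum_{v\in z}(e^{2\kappa r_v}-1)\le p_+\,n^{1/50}\cdot2\kappa m\omega\le n^{-1/3}.
\]
Hence $\Pr(y\cap z=\emptyset\mid E)\ge(1-p_+)^k\exp(-n^{-1/3})$. By~\eqref{eq:u}, $\Pr(y\cap z\ne\emptyset\mid E)\le e^{-(1-o(1))\kappa}$. The claim follows by induction on $j$.
\end{proof}

\begin{claim}\label{cl:two}
Fix $J\subseteq[n]$ with $|J|\le km/\Delta$, and condition on the traces $(Q_v)_{v\in J}$. Let $\Gamma$ be the set of pairs in $[m]$ contained in none of these traces. The probability that the $x_i$ pairwise intersect and no element outside $J$ is heavy is at most $2e^{-\kappa'|\Gamma|}$.
\end{claim}
\begin{proof}
The sets $z_i:=x_i\setminus J$ are independent uniform subsets of $[n]\setminus J$, of prescribed sizes at most $k$. Expose them in order, and call $j$ \emph{bad} if $|z_j\cap z_i|>\omega$ for some $i<j$. Given the past, this has probability at most $m(2ek^2/(n\omega))^{\omega}\le e^{-\omega}$.

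A $p_+$-random subset $y$ of $[n]\setminus J$ has at least $k$ elements with probability at least $1-e^{-\omega}$, by Chernoff's bound. So an increasing event is at most $(1-e^{-\omega})^{-1}$ times as likely for $z_j$ as for $y$.

Now prescribe the set of bad indices. For every other index $j$, apply Claim~\ref{cl:one} to the sets $z_i$ such that $i<j$, $ij\in\Gamma$ and $i$ is not bad. Each bad index lies in at most $m$ pairs of $\Gamma$. Summing over the choices of bad indices, the probability is at most
\[
(1-e^{-\omega})^{-m}(1+e^{\kappa m-\omega})^me^{-\kappa'|\Gamma|}\le2e^{-\kappa'|\Gamma|}.\qedhere
\]
\end{proof}

It follows that $\rho\le2\sum e^{-\kappa'|\Gamma|}\prod_{v\in J}p^{|Q_v|}$, where the sum is over all $J$ and all traces with $\Delta\le|Q_v|<m$. Since $\ell\sim\frac12\ln n$, we have $\kappa'm\ge(2+\eps)\ell$. As $m\to\infty$, the term $J=\emptyset$ is $o(p^m)$.

For $J\ne\emptyset$, choose an element of $J$ whose trace is largest, say of size $m-a$, where $a\ge1$. At least $a\max\{m/2,m-a\}$ pairs are not contained in this trace. Another trace, of size $s\le m-a$, contains at most $s\min\{(m-a)/2,a\}\le s\min\{m/3,a\}$ of those pairs. Put
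\[
\nu_a:=\kappa'\ \text{ if }a\kappa\le1,\qquad \nu_a:=(2+\eps)\ell/m\ \text{ otherwise}.
\]
Then $\nu_a\le\kappa'$ and $\nu_a\min\{m/3,a\}\le0.7\ell$. We bound $e^{-\kappa'|\Gamma|}$ by $e^{-\nu_a|\Gamma|}$. Summing over the other elements of $J$ and their traces then contributes a factor of at most
\[
\Big(1+\sum_{s\ge\Delta}\binom msp^{0.3s}\Big)^n\le\Big(1+\sum_{s\ge\Delta}n^{-s/10}\Big)^n=1+o(1).
\]
Therefore
\[
\frac\rho{np^m}\le o(1)+3\sum_{a\ge1}\binom map^{-a}\exp\big(-\nu_aa\max\{m/2,m-a\}\big).
\]
If $a\kappa>1$, the summand is at most $(em\kappa p^{\eps/2})^a$. If $a\kappa\le1$, it is at most $(em\kappa e^{L-\kappa'm})^a$, because $1/p=e^Ld/M\le\kappa e^L$. Both bases are $o(1)$, since $(1+\eps)\max\{\ln n,L\}\le m\kappa\le2\ln^4n$. So $\rho=o(np^m)$.
\end{proof}

\section{Lower bounds and the remaining results}\label{sec:lower}

\begin{lemma}\label{lem:lower}
Fix an integer $t\ge0$. If $d=o(M)$ and $10\ln n\le m\le0.8M$, then the number of intersecting families of size $m$ and diversity $t$ is at least
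\[
(1-o(1))\,n\binom Mm\frac{R_t^{\,t}}{t!},\qquad\text{where}\quad R_t:=|X|\frac mM\Big(1-\frac m{M-td}\Big)^{d-1}.
\]
\end{lemma}
\begin{proof}
As $D/|X|=d/M=o(1)$, there are $(1-o(1))|X|^t/t!$ independent $t$-sets $A\subseteq X$. For each of them, the number of $(m-t)$-sets $B\subseteq Y\setminus N(A)$ is at least
\[
\binom{M-td}{m-t}\ge(1-o(1))\binom Mm\Big(\frac mM\Big)^t\Big(1-\frac m{M-td}\Big)^{t(d-1)}.
\]
An element other than $n$ lies in at most two thirds of the members of $Y\setminus N(A)$. So the proportion of sets $B$ in which some such element has degree at least $m-2t$ is at most $nm^t(2/3)^{m-2t}=o(1)$. For every other $B$, the element $n$ is the unique element of maximum degree in $A\cup B$. Thus $A\cup B$ has diversity $t$, and the $n$ stars give distinct families.
\end{proof}

Suppose that $L>\ln n$, and let $\lambda=m/(M-m)$. Then $d/M<1/k$, so~\eqref{eq:basic} gives $k^2\ge n/2$ and $d/M=O(n^{-1/2})$. If $n\ge2k+2$, then $d=\Omega(n^2)$ and $m_1\sim LM/d=o(M)$. Hence, for $m=O(m_1)$,
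\begin{equation}\label{eq:cL}
\frac cL\sim\begin{cases}m/m_1&\text{if }n\ge2k+2,\\ -\log_4(1-m/M)&\text{if }n=2k+1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Let $x_1,\dots,x_m$ be independent uniform $k$-sets. The number of their common elements has mean $np^m$. Its variance is at most its mean, as the indicators are negatively correlated. If $m\le(1-\eps)m_0$, then $np^m\ge n^\eps$, so with probability $1-o(1)$ the sets are distinct and share an element. This proves (iii), the case $m\le2$ being obvious. In (ii) we have $np^m\le n^{-\eps}$, and there are two cases.

\medskip\noindent\textbf{Case 1: $L>\ln n$.} Two random sets are disjoint with probability $D/|V|\le d/M=O(n^{-1/2})$. So if $m<10\ln n$, then with probability $1-o(1)$ the $x_i$ are distinct and form a non-trivial intersecting family.

Let $m\ge10\ln n$. Since $q\le3/4$, we have $q\ge h/2$, and so
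\[
R_1\ge|X|q\,e^{-(1+o(1))c}\ge\max\{m,ce^L/4\}\,e^{-(1+o(1))c}.
\]
By~\eqref{eq:cL}, $c\le(1-\Omega(1))L$. Using the first term of the maximum if $c\le1$ and the second otherwise, we get $R_1\to\infty$. Now compare Lemma~\ref{lem:lower} with~\eqref{eq:triv}.

\medskip\noindent\textbf{Case 2: $L\le\ln n$.} Here $3\kappa\le m\kappa\le(1-\eps)\ln n$. By~\eqref{eq:basic},
\[
n^{1/3}\le k\le\sqrt{n\ln n},\qquad m\le n\ln n,\qquad\kappa=\ln(n/k^2)+o(\ln n).
\]
Fix $j<m$ sets of size $k$, and let $y$ be a $(1-n^{-1/10})p$-random subset of $[n]$. By Harris's inequality and~\eqref{eq:u}, $y$ meets all $j$ sets with probability at least $e^{-(1+o(1))\kappa j}\ge1/n$. Also $\Pr(|y|>k)\le\exp(-n^{1/10})$. So a uniform $k$-set meets all $j$ sets and differs from them with probability at least $\frac12e^{-(1+o(1))\kappa j}$.

Hence the $x_i$ are distinct and pairwise intersecting with probability at least $\exp(-\kappa\binom m2-o(m\ln n))$. They share an element with probability at most $np^m$. The logarithm of the ratio of these two bounds is
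\[
\frac{m-2}2(\ln n-m\kappa)+\frac m2\Big(\ln\frac n{k^2}-\kappa\Big)-o(m\ln n)\ge\Big(\frac\eps6-o(1)\Big)m\ln n,
\]
which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\lambda=m/(M-m)$, so that $\mu\to\mu_0$. We have $\ln^4n\le L\le n$, and $c\sim L$ by~\eqref{eq:cL}. So $\lambda$ is admissible, and Theorem~\ref{thm:near} gives $\Xi\le e^{\mu_0}-1+o(1)$. As $\gamma$ can be arbitrarily small, Corollary~\ref{cor:size} and~\eqref{eq:triv} bound the number of intersecting families of size $m$ by $(e^{\mu_0}+o(1))n\binom Mm$.

For fixed $t$ we have $R_t=\mu e^{O(cd/M)}\to\mu_0$. By Lemma~\ref{lem:lower}, at least $(\mu_0^t/t!-o(1))n\binom Mm$ of the families have diversity $t$. Since $\sum_t\mu_0^t/t!=e^{\mu_0}$, all these bounds are asymptotically tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By the result of~\cite{FK} quoted in the introduction, we may assume that we are in the narrow range. Take $\lambda=1$. As $d\ge k^2/2$, this is admissible and $\mu=|X|2^{-d}=o(1)$. By Lemma~\ref{lem:far} and Theorem~\ref{thm:near}(ii), the number of non-trivial intersecting families is at most
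\[
2^{M-\Omega(\delta M)}+n2^M\Xi\le(1+o(1))\,n|X|2^{M-d}.
\]
Conversely, choose $i\in[n]$, a set $x\notin\St_i$, and a family $B$ of members of $\St_i$ that meet $x$. There are $2^{M-d}$ choices for $B$. For all but at most $n(M+1)2^{M/2}$ of them, every element other than $i$ is missed by at least two members of $B$. Then $B\cup\{x\}$ is non-trivial and determines $i$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Here $c=k\ln(1+\lambda)$, so $\lambda$ is admissible. By Lemma~\ref{lem:far}, $\F$ is near a star with probability $1-o(1)$. Two distinct members of $X$ have a common neighbor exactly when they share $k-1$ elements, and $w$ is multiplicative over components. So the probability that $\F$ is near $Y$ and that a given $A$ is a component of $\F\cap X$ is at most $w(A)$. By Theorem~\ref{thm:near}(ii), the sum of these probabilities over $|A|>t$ is at most
\[
\mu e^{-(t-o(1))c}\le\lambda4^k(1+\lambda)^{-(t+1-o(1))k}=o(1/n).
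\]
A union bound over the $n$ stars completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:cont}}\label{sec:cont}
A \emph{certificate} is an arbitrary subset of $V$ in the global case, and an $8$-linked subset of $V$ in the local case. For $s\ge\eta g/d$,
\begin{equation}\label{eq:cert}
\text{there are at most $|V|e^{O(s\ln D)}$ certificates of size at most $s$.}
\end{equation}
In the local case this follows from~\eqref{eq:linked}. In the global case it follows from $|V|/s\le3d/\eta\le D^2$.

Fix $I\in\I$, and write $A:=I\cap X$, $B:=I\cap Y$, $T:=T(A)$ and $F:=F(A)$. In both cases $|F|\le g$.

\medskip\noindent\textbf{Step 1: a crude container.}
Let $S_0:=[F]_{1-\eta}\supseteq A$. Counting edges gives $(1-\eta)d|S_0|\le D|F|$, so $|S_0|\le2g$. Build $T'\subseteq B$ greedily, adding a vertex whenever it has more than $\eta d$ neighbors in the current $S_0\setminus N(T')$. Put
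\[
S:=S_0\setminus N(T'),\qquad C:=S\cup(Y\setminus F).
\]
Then $I\subseteq C$, and
\begin{equation}\label{eq:few}
\text{every vertex of $I$ has at most $\eta d$ neighbors in $C$.}
\end{equation}
The set $T\cup T'$ determines $C$ and has size at most $3g/(\eta d)$. It is a certificate: in the local case $T$ is $6$-linked, and each vertex of $T'$ is within distance $3$ of $T$. If $|C|\le M-\eta g$, we put $C$ into $\CC_1$. By~\eqref{eq:cert}, this gives (i).

From now on suppose that $|C|>M-\eta g$, that is, $|S|>|F|-\eta g$. Let $Z:=S\cup F=C\triangle Y$, so that $|F|\le|Z|\le3g$. We have $e_H(S,Y\setminus F)\le2\eta dg$. By~\eqref{eq:narrow},
\[
e_H(F,X\setminus S)=D|F|-d|S|+e_H(S,Y\setminus F)=O(\eta dg).
\]
The edges of $H$ that leave $Z$ are exactly those inside $C$ or inside $V\setminus C$. Their number is therefore
\begin{equation}\label{eq:bdry}
e_H(C)+e_H(V\setminus C)=O(\eta dg).
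\end{equation}

\medskip\noindent\textbf{Step 2: a cheap approximation.}
Let $P$ be the transition matrix of the simple random walk on $H$. Its column sums are at most $2$, and $\|P1_Z-1_Z\|_1=O(\eta g)$ by~\eqref{eq:bdry}. Hence $\|P^21_Z-1_Z\|_1=O(\eta g)$.

The matrix $P^2$ is symmetric and stochastic, with entries $|N(u)\cap N(v)|/(dD)$. These are at most $1/d$ on the diagonal and at most $3\delta/d$ elsewhere. So $\sum_vP^2(v,u)^2=O(\delta/d)$ for every $u$.

Let $R$ contain each vertex of $Z$ independently with probability $\tau:=\eta/d$, and put $f:=P^21_R/\tau$. Since $\delta\le\eta^2$,
\[
\mathbb E|R|\le3\eta g/d,\qquad\mathbb E\|f-P^21_Z\|_2^2=O\Big(\frac{\delta|Z|}{d\tau}\Big)=O(\eta g).
\]
By Markov's inequality, we can fix $R$ for which both quantities are at most three times their means. Let $Z_0:=\{v:f(v)\ge1/2\}$ and $W_0:=Z_0\triangle Y$. At each vertex of $Z_0\triangle Z$, one of $|f-P^21_Z|$ and $|P^21_Z-1_Z|$ is at least $1/4$. Thus
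\[
|W_0\triangle C|=|Z_0\triangle Z|=O(\eta g).
\]
The set $R$ determines $W_0$, but $W_0$ need not contain $I$.

\medskip\noindent\textbf{Step 3: cleaning.}
We \emph{clean} a set $W\subseteq V$ as follows. While some $v\in I$ has more than $d/100$ neighbors in the current set, select $v$ and delete $N(v)$ from the set. Let $W'$ be the final set, and let $W^+$ consist of all vertices of $V$ with at most $d/100$ neighbors in $W'$. Then $I\subseteq W^+$. If $I\subseteq W$, then also $I\subseteq W'$.

\begin{claim}\label{cl:clean}
If $|W\triangle C|=O(\eta g)$, then $O(\eta g/d)$ vertices are selected, and both $|W'\triangle C|$ and $|W^+\triangle C|$ are $O(\eta g)$.
\end{claim}
\begin{proof}
By~\eqref{eq:few}, each step deletes at least $(1/100-\eta)d$ vertices of $W\setminus C$. It deletes at most $D$ vertices in all. This proves the first two bounds. A vertex of $C\setminus W^+$ has more than $d/100$ neighbors in $C\cup(W'\setminus C)$. A vertex of $W^+\setminus C$ has more than $d/100$ neighbors in $(V\setminus C)\cup(C\setminus W')$. So by~\eqref{eq:bdry},
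\[
\frac d{100}|W^+\triangle C|\le2e_H(C)+2e_H(V\setminus C)+D|W'\triangle C|=O(\eta dg).\qedhere
\]
\end{proof}

Clean $W_0$, and let $Q_0$ be the set of selected vertices. Then clean $W_1:=W_0^+$, and let $Q_1$ be the set of selected vertices. We put
\[
U:=W_1'\cap W_1^+
\]
into $\CC_2$. This set contains $I$ and is determined by $(R,Q_0,Q_1)$. The maximum degree of $G[U]$ is at most $d/100+(D-d)\le d/48$. Claim~\ref{cl:clean} gives $|U\triangle C|=O(\eta g)$. In the local case $g\le|C\triangle Y|\le3g$, so $g/2\le|U\triangle Y|\le4g$.

\medskip\noindent\textbf{Step 4: counting.}
It suffices to find a certificate $Q\supseteq R\cup Q_0\cup Q_1$ of size $O(\eta g/d)$. Each such $Q$ allows at most $8^{|Q|}$ triples $(R,Q_0,Q_1)$, so~\eqref{eq:cert} then gives the bound on $|\CC_2|$. In the global case we take $Q=R\cup Q_0\cup Q_1$.

In the local case, let $R'$ be a maximal set of vertices of $A$ whose neighborhoods are disjoint from each other and from $Z_0$. Each of them has at least $(1-\eta)d$ neighbors in $F\setminus Z_0\subseteq Z\setminus Z_0$, so $|R'|=O(\eta g/d)$. Put $Q:=R\cup R'\cup Q_0\cup Q_1$. Every vertex of $Z_0$ is within distance $2$ of $R$. By the maximality of $R'$, every vertex of $A$ is therefore within distance $3$ of $Q$.

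Conversely, every vertex of $Q$ is within distance $5$ of $A$. Indeed, $R\subseteq Z$ lies within distance $2$ of $A$. So $Z_0\cap X=W_0\cap X$ lies within distance $4$ of $A$, and by parity $Z_0\cap Y$ lies within distance $3$. Each vertex of $W_1\cap X$ has a neighbor in $Y\setminus W_0'\subseteq(Z_0\cap Y)\cup N(A)$, so it lies within distance $4$. Finally, a selected vertex either belongs to $A$ or has a neighbor in $(W_0\cup W_1)\cap X$.

For each $x\in A$, choose a vertex of $Q$ within distance $3$ of $x$. As $A$ is $2$-linked, the chosen vertices form an $8$-linked set. Every vertex of $Q$ is within distance $5+3$ of one of them. Hence $Q$ is $8$-linked, and the proof is complete.\qed

\end{document}
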